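\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\arraystretch}{1.2}

\title{Rational double points on del Pezzo surfaces via cubic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stadlmayr's classification of the configurations of rational double points on del Pezzo surfaces in all characteristics, including the Artin coindices and the equations in degree $1$. The proof uses no classification of rational elliptic or quasi-elliptic surfaces and no list of the root sublattices of $E_8$.
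\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$. A projective surface $X$ over $k$ is an \emph{RDP del Pezzo surface} if $-K_X$ is ample and $X$ has at worst rational double points (RDPs). Its \emph{degree} is $K_X^2$, and its \emph{RDP configuration} is the formal sum $\Gamma$ of the formal isomorphism classes of its singular points. We write $\Gamma'$ for the negative definite root lattice attached to $\Gamma$.

\begin{Question}\label{Q}
What are the possible RDP configurations of such surfaces?
\end{Question}

The answer is known.
\begin{itemize}
\item Over $\mathbb{C}$, Du Val \cite{DuVal} showed that one obtains all root sublattices of $E_8$ but three.
\item If $p\in\{2,3,5\}$, some RDPs are \emph{non-taut}: several isomorphism classes share one resolution graph. They are labelled by the \emph{coindices} of Artin \cite{Artin}. Kawakami and Nagaoka classified the surfaces of Picard rank $1$ for $p=2,3$ \cite{KN1}, and the surfaces without a smooth anti-canonical curve \cite{KN2}.
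\item Stadlmayr \cite[Theorem 1.2]{St} settled the general case with the following theorem.
\end{itemize}
A lattice \emph{occurs on a weak del Pezzo surface} if it is isomorphic to the span of all $(-2)$-curves on a smooth projective surface whose anti-canonical class is big and nef.

\begin{Theorem}[Stadlmayr]\label{main}
Let $\Gamma$ be an RDP configuration.
\begin{enumerate}
\item For $p\neq2$, these three statements are equivalent:
\begin{itemize}
\item Some RDP del Pezzo surface has configuration $\Gamma$.
\item The lattice $\Gamma'$ occurs on a weak del Pezzo surface.
\item $\Gamma'$ embeds into $E_8$ and is none of $7A_1$, $8A_1$, $D_4+4A_1$.
\end{itemize}
\item For $p=2$, the lattice $\Gamma'$ occurs on a weak del Pezzo surface if and only if it embeds into $E_8$ and is none of $6A_1$, $A_3+4A_1$, $2A_3+2A_1$. If all summands of $\Gamma$ are taut, this holds if and only if some RDP del Pezzo surface has configuration $\Gamma$.
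\item For $p=2$, a configuration with a non-taut summand occurs on an RDP del Pezzo surface if and only if it appears in Table \ref{T2a} or Table \ref{T2b}, or is one of
\[E_7^0,\qquad D_6^0+A_1,\qquad D_4^0+3A_1.\]
These last three occur only in degree $2$.
\item The RDP del Pezzo surfaces of degree $1$ with a non-taut RDP are exactly the surfaces given by the equations in Tables \ref{T2a}--\ref{T5}, and their configurations are as stated there.
\end{enumerate}
\end{Theorem}

The purpose of this article is to give a simpler proof. The proof in \cite{St}, which is the only one we know of, starts from the classification of singular fibers of rational elliptic and quasi-elliptic surfaces, in particular from \cite{Lang,JL,Ito3,Ito2}. It also uses the tables of Dynkin \cite{Dynkin} and Oguiso--Shioda \cite{OS}, the classification in \cite{KN2}, and a result on coindices in partial resolutions. We use none of these. Our inputs are Artin's equations, the basic structure theory of del Pezzo surfaces, and Tate's algorithm. Three arguments take the place of the classifications.
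\begin{itemize}
\item The lattice $\Gamma'$ is governed by a homomorphism from $E_8/\Gamma'$ to the group of a plane cubic. The obstructions come from $2$-torsion, which can be read off the Dynkin diagram.
\item If $p=2$ and $X$ is given by a purely inseparable equation, its total Tjurina number is a characteristic number. This number is so large that it determines the rank of $\Gamma'$ and all coindices.
\item In degree $1$, we normalize the equation before asking for the type of the singularity. For $p=2$, two equations then replace the $23$ types of Lang and Ito that are treated in \cite{St}. Most coindices are decided by the presence of a single monomial.
\end{itemize}

\begin{Remark}
The individual tools are not new. From \cite{St} we keep the reduction to degree $1$ by blowing up, the attention to the torsion of $E_8/\Gamma'$, the division of Weierstra{\ss} equations according to the vanishing of $a_1$, and the use of Tjurina numbers. Restricting line bundles to an anti-canonical curve is a classical method, see Looijenga \cite{Loo} and Harbourne \cite{Har}. The use closest to ours is by Laface and Testa \cite[Section 2]{LT}, who realize root lattices of rank $8$ by torsion points on a cubic. Binary codes of $(-2)$-curves go back to Beauville \cite{Beau}, and were applied to rational surfaces in \cite{DMP}. The Chern class count for inseparable double planes is familiar from K3 surfaces, see \cite{Shi}. The four exceptional surfaces of degree $2$, and their inseparability, are found in \cite{KN2}. The monomial test is Fedder's criterion \cite{Fed}, whose global form is applied to del Pezzo surfaces of degree $1$ in \cite{MW}.
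\end{Remark}

Section \ref{S2} collects what we need from Artin's list. In Section \ref{S3} we reduce to degree $1$ and determine the lattices $\Gamma'$, which answers Question \ref{Q} for taut RDPs. In Section \ref{S4} we derive the tables, in characteristic $5$, $3$ and $2$ in turn.

\begin{Notation}
The tables in the appendix describe hypersurfaces in $\bbP(1,1,2,3)$ with coordinates $t,s,x,y$. The first column gives the RDP at $P=[0:1:0:0]$ and the last column gives all other singular points. The letters $a,b,c,d$ stand for elements of $k$, which are arbitrary unless a condition is stated. Remark \ref{compare} converts our equations into those printed in \cite{St}.
\end{Notation}

\section{Recognizing non-taut rational double points}\label{S2}

By Artin \cite{Artin}, the non-taut RDPs are those in Table \ref{TArtin}, and they are pairwise non-isomorphic. For a singularity $k[[x,y,z]]/(f)$, the \emph{Tjurina number} is
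\[m=\dim_k k[[x,y,z]]/(f,f_x,f_y,f_z).\]
If $p>0$, we call the singularity \emph{$F$-pure} if $f^{p-1}\notin(x^p,y^p,z^p)$, following \cite{Fed}. Both notions are unaffected by changing coordinates or multiplying $f$ by a unit.

\begin{table}[ht]
\[
\begin{array}{|c|c|l|c|}\hline
p&\text{Type}&\text{Equation}&m\\ \hline\hline
2&D_{2j}^0&z^2+x^2y+xy^j&4j\\
&D_{2j+1}^0&z^2+x^2y+y^jz&4j\\
&D_{2j}^r,\ D_{2j+1}^r&\text{as for $r=0$, plus } xy^{j-r}z&4j-2r\\
&E_6^0,\ E_6^1&z^2+x^3+y^2z+\{0,\ xyz\}&8,\ 6\\
&E_7^0,\dots,E_7^3&z^2+x^3+xy^3+\{0,\ x^2yz,\ y^3z,\ xyz\}&14,\ 12,\ 10,\ 8\\
&E_8^0,\dots,E_8^4&z^2+x^3+y^5+\{0,\ xy^3z,\ xy^2z,\ y^3z,\ xyz\}&16,\ 14,\ 12,\ 10,\ 8\\ \hline
3&E_6^0,\ E_6^1&z^2+x^3+y^4+\{0,\ x^2y^2\}&9,\ 7\\
&E_7^0,\ E_7^1&z^2+x^3+xy^3+\{0,\ x^2y^2\}&9,\ 7\\
&E_8^0,\ E_8^1,\ E_8^2&z^2+x^3+y^5+\{0,\ x^2y^3,\ x^2y^2\}&12,\ 10,\ 8\\ \hline
5&E_8^0,\ E_8^1&z^2+x^3+y^5+\{0,\ xy^4\}&10,\ 8\\ \hline
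\end{array}
\]
\caption{Artin's equations, with $j\geq2$ and $1\leq r\leq j-1$. The terms in braces are alternatives, ordered by coindex.}\label{TArtin}
\end{table}

The \emph{rank} of an RDP is the rank of its lattice. Inspecting the table, and the equation $xy+z^{n+1}$ of $A_n$, gives the following well-known facts.

\begin{Observation}\label{obs}\leavevmode
\begin{enumerate}
\item The resolution graph and $m$ determine an RDP.
\item If $p\in\{2,3\}$, a non-taut RDP is $F$-pure if and only if its coindex is the largest one for its graph. Indeed, these are the equations containing $xyz$ if $p=2$, and $x^2y^2$ if $p=3$.
\item If $p=2$, an RDP of rank $n$ has $m\leq 2n$. Equality holds exactly for $A_1$, $D_{2j}^0$, $E_7^0$ and $E_8^0$.
\end{enumerate}
\end{Observation}

\section{From del Pezzo surfaces to cubic curves}\label{S3}

We use the following standard facts, which hold in every characteristic \cite{Dem,HW}. The weak del Pezzo surfaces are the minimal resolutions $\tX$ of the RDP del Pezzo surfaces $X$. The exceptional curves are the $(-2)$-curves, and these are the integral curves orthogonal to $K=K_{\tX}$. The surface $\tX$ is rational and has finitely many curves of negative self-intersection. If its degree $d$ is at most $2$, then $\Pic(\tX)$ has an orthogonal basis $e_0,\dots,e_{9-d}$ with $e_0^2=1$, $e_i^2=-1$ for $i>0$, and $K=-3e_0+\sum_{i>0}e_i$. Thus $\Gamma'\subseteq K^\perp=E_{9-d}\subseteq E_8$.

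The RDP del Pezzo surfaces of degree $2$ are the hypersurfaces
\[w^2+h(x,y,z)\,w=g(x,y,z)\]
of degree $4$ in $\bbP(1,1,1,2)$ with at worst RDPs. Their anti-canonical curves are the preimages of the lines in $\bbP^2$. Those of degree $1$ are the hypersurfaces
\begin{equation}\tag{W}\label{W}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
in $\bbP(1,1,2,3)$ with at worst RDPs, where $a_i\in k[t,s]$ is a form of degree $i$. Their anti-canonical curves are the Weierstra{\ss} cubics obtained by fixing $[t:s]$. These curves are integral, and their common point $t=s=0$ is a smooth point of \eqref{W}.

\subsection{Inseparable double covers}

Let $p=2$. We call a hypersurface as above \emph{inseparable} if $h=0$, respectively $a_1=a_3=0$. Near a singular point it has the form $w^2=g(u,v)$, so that
\[m=2\dim_k k[[u,v]]/(g_u,g_v).\]
If $m=2$, then $uv$ appears in $g$, and the point is of type $A_1$.

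In degree $2$, the quartic $g$ has a well-defined differential $dg\in H^0(\bbP^2,\Omega^1(4))$, because the transition functions of $\cO(4)$ are squares. If the singularities are isolated, we get
\begin{equation}\label{14}
\textstyle\sum m=2c_2(\Omega^1(4))=2(3-12+16)=14.
\end{equation}

In degree $1$, each $a_{2i}$ likewise has a differential $a_{2i}'$ in $H^0(\bbP^1,\Omega^1(2i))$. This is the form $s^{-1}\partial a_{2i}/\partial t$ of degree $2i-2$. For $s=1$ we have $g_x=x^2+a_4$ and $g_t=a_2'x^2+a_4'x+a_6'$. The curve $g_x=0$ is finite, flat and bijective over the $t$-line, so the colength of $g_t$ at one of its points is the vanishing order of the norm of $g_t$. This norm is the form of degree $8$
\begin{equation}\label{delta}
\delta=(a_2'a_4+a_6')^2+a_4(a_4')^2.
\end{equation}
The same applies in the chart $t=1$. Hence the singular points correspond bijectively to the zeros of $\delta$, and a zero of order $e$ gives $m=2e$. If the singularities are isolated, then $\sum m=16$.

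\begin{Proposition}\label{insep}
The configuration of an inseparable RDP del Pezzo surface of degree $d\in\{1,2\}$ has rank $9-d$, and its summands are among $A_1$, $D_{2j}^0$, $E_7^0$, $E_8^0$. For $d=2$, the configurations that occur are exactly
\begin{equation}\label{four}
7A_1,\qquad D_4^0+3A_1,\qquad D_6^0+A_1,\qquad E_7^0.
\end{equation}
\end{Proposition}

\begin{proof}
By Observation \ref{obs}(3),
\[\textstyle 2(9-d)=\sum m\leq 2\operatorname{rk}\Gamma'\leq 2(9-d).\]
So equality holds at every singular point. This proves the first claim, and \eqref{four} lists all such sums of rank $7$. To realize them, consider $w^2=g$ for the following quartics.
\[
\begin{array}{c|c|c}
g&(g_x,\ g_y,\ g_z)&\text{number of singular points}\\ \hline
xyz(x+y+z)&(yz(y+z),\ xz(x+z),\ xy(x+y))&7\\
x^2yz+xy^2z&(y^2z,\ x^2z,\ xy(x+y))&4\\
x^2yz+xy^3&(y^3,\ x^2z+xy^2,\ x^2y)&2\\
x^3z+xy^3&(x^2z+y^3,\ xy^2,\ x^3)&1
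\end{array}
\]
For $z=1$, the last three are Artin's equations of $D_4^0$, $D_6^0$, $E_7^0$, with $m=8,12,14$. By \eqref{14}, every other singular point of the four surfaces has $m=2$, so it is of type $A_1$.
\end{proof}

\subsection{Reduction to degree $1$}

\begin{Proposition}\label{reduce}
The configuration of an RDP del Pezzo surface $X$ also occurs in degree $1$, unless $p=2$ and it is listed in \eqref{four}.
\end{Proposition}

\begin{proof}
Let $X$ have degree $d\geq2$. If $d=2$, we may assume by Proposition \ref{insep} that $X\to\bbP^2$ is separable. Choose $Q\in\tX$ on no curve of negative self-intersection. If $d=2$, require also that the map to $\bbP^2$ is \'etale at $Q$, so that no anti-canonical curve is singular at $Q$.

Let $D$ be an integral curve through $Q$, with multiplicity $\mu$ there, and put $e=-K\cdot D\geq1$. We claim that $\mu<e$. Otherwise, the genus formula gives $e(e-1)\leq\mu(\mu-1)\leq D^2-e+2$. With the Hodge index theorem, we obtain
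\[e^2-2\leq D^2\leq e^2/d.\]
As $D^2\geq0$ and $D^2\equiv e \pmod 2$, this forces $e=d=D^2=2$. Then equality holds in the index theorem, so $D$ is an anti-canonical curve that is singular at $Q$, a contradiction.

Hence the blow-up of $\tX$ in $Q$ is a weak del Pezzo surface of degree $d-1$ with the same $(-2)$-curves. Contracting them gives the blow-up of $X$ in a smooth point, and we conclude by induction.
\end{proof}

\subsection{Restriction to an anti-canonical curve}

If $C$ is an integral plane cubic, then $\Pic^0(C)$ is an elliptic curve, $k^*$ or $(k,+)$, according as $C$ is smooth, nodal or cuspidal. A \emph{root} is a vector of square $-2$ in $E_8$. The next lemma is classical (compare \cite{Loo,Har,LT}), and we include its proof.

\begin{Lemma}\label{period}\leavevmode
\begin{enumerate}
\item Let $\tX$ be a weak del Pezzo surface of degree $1$, let $C\in|-K|$ be integral, and let $\rho\colon E_8\to\Pic^0(C)$ be the restriction map. Then $\Gamma'\subseteq\ker\rho$, and every root in $\ker\rho$ lies in $\Gamma'$.
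\item For every integral plane cubic $C$, every homomorphism $\rho\colon E_8\to\Pic^0(C)$ arises in this way.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The $(-2)$-curves are disjoint from $C$, so $\Gamma'\subseteq\ker\rho$. Let $\alpha\in\ker\rho$ be a root. An effective divisor orthogonal to $K$ consists of $(-2)$-curves, so it suffices to show that $\alpha$ or $-\alpha$ is effective. Suppose $h^0(-\alpha)=0$. Since $C$ is nef and $C\cdot(K+\alpha)<0$, we have $h^2(-\alpha)=h^0(K+\alpha)=0$. Riemann--Roch now gives $h^1(K+\alpha)=h^1(-\alpha)=0$. By the exact sequence
\[0\to\cO(K+\alpha)\to\cO(\alpha)\to\cO_C\to0,\]
the class $\alpha$ is effective.

(2) Extend $\rho$ to $\bigoplus\bbZ e_i=\bbZ K\oplus E_8$ by sending $-K$ to any line bundle of degree $1$ on $C$. Then $\deg\rho(v)=-K\cdot v$. So $\rho(e_0)$ embeds $C$ as a plane cubic, and $\rho(e_i)=\cO_C(Q_i)$ for smooth points $Q_1,\dots,Q_8$ of $C$. Blow up these points one after the other, each on the strict transform of $C$. On the resulting surface, $C$ is an integral anti-canonical curve with $C^2=1$. Thus $-K$ is big and nef, and the restriction map is $\rho$.
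\end{proof}

\subsection{The torsion of $E_8/\Gamma'$: reduction to non-taut RDPs}

A set of vertices of a Dynkin diagram is \emph{independent} if no two of them are adjacent. Recall that the diagram is a forest, that each vertex has at most three neighbors, and that each component has at most one vertex with three neighbors.

\begin{Lemma}\label{torsion}
Let $\Lambda\subseteq E_8$ be spanned by roots, and let $T$ be the torsion subgroup of $E_8/\Lambda$.
\begin{enumerate}
\item If $\Lambda\neq4A_2$, then $T[\ell]$ is cyclic for every odd prime $\ell$.
\item If the diagram of $\Lambda$ has $4+c$ independent vertices, with $c\in\{2,3\}$, then $T$ has a subgroup $(\bbZ/2)^c$ whose non-zero elements are classes of roots.
\item If $\dim_{\bbF_2} T[2]\geq3$, then $\Lambda$ is $7A_1$, $8A_1$ or $D_4+4A_1$.
\item If $\dim_{\bbF_2} T[2]=2$, then $\Lambda$ is $6A_1$, $A_3+4A_1$, $D_4+3A_1$, $2A_3+2A_1$, $D_6+2A_1$ or $2D_4$.
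\end{enumerate}
\end{Lemma}

\begin{proof}
(1) As $|T|^2$ divides $\det\Lambda$, a non-cyclic $T[\ell]$ forces $\ell^4\mid\det\Lambda$. Up to sign, $A_n$, $D_n$, $E_n$ have determinants $n+1$, $4$, $9-n$. So a component of rank $n$ contributes at most $n/2$ factors $\ell$, with equality only for $A_2$. Hence $\Lambda=4A_2$.

Let $\alpha_i$ be the simple roots of $\Lambda$. Call a set $S$ of vertices a \emph{word} if $v_S=\frac12\sum_{i\in S}\alpha_i$ lies in $E_8$. The words form a group under symmetric difference, and $S\mapsto v_S$ identifies this group with $T[2]$. Since $v_S\cdot\alpha_j\in\bbZ$,
\begin{equation}\label{even}
\text{every vertex has an even number of neighbors in every word.}
\end{equation}
A forest with an edge has a leaf, so every word is independent. Thus $v_S^2=-|S|/2$, and $|S|$ is divisible by $4$.

(2) The given vertices span a totally isotropic subspace of $E_8/2E_8$, which has dimension at most $4$. So the words contained in them form a space of dimension at least $c$. As $4+c<8$, each such non-empty word $S$ has four elements, and $v_S$ is a root.

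For the rest, let $U$ be the union of all words and let $c=\dim T[2]$. The set $U$ is independent: if $i\in S$ and $j\in S'$ were adjacent, both would lie in the word $S+S'$. Each vertex of $U$ lies in half of the words, so
\begin{equation}\label{count}
2^{c-1}|U|\geq4(2^c-1).
\end{equation}

(3) Here \eqref{count} gives $|U|\geq7$. A diagram with at most eight vertices, seven of them independent, is $7A_1$, $8A_1$, $A_2+6A_1$, $A_3+5A_1$ or $D_4+4A_1$. The third and fourth have rank $8$ and determinants $192$ and $128$. These are not squares, so these two lattices do not embed into $E_8$.

(4) By (2), there are no seven independent vertices, so \eqref{count} gives $|U|=6$. The three non-empty words have four elements each, and their complements divide $U$ into three pairs. Each of the at most two vertices outside $U$ has a neighbor in $U$. By \eqref{even}, its numbers of neighbors in the three pairs have the same parity. So its neighbors in $U$ are either one pair, or one vertex from each pair. Two such vertices are not adjacent, since otherwise both would have at least three neighbors. With no vertex outside $U$ we get $6A_1$. With one we get $A_3+4A_1$ or $D_4+3A_1$. With two we get $2A_3+2A_1$, $D_6+2A_1$ or $2D_4$, according as two, one or none of them are joined to a pair.
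\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for lattices and for taut RDPs]
A taut configuration is determined by its lattice, so it suffices to decide which lattices occur on weak del Pezzo surfaces.

\emph{Necessity.} The lattices of \eqref{four} lie in $E_7$ and are not excluded for $p=2$. By Proposition \ref{reduce}, we may therefore assume that $\Gamma'$ occurs in degree $1$, so $\Gamma'\subseteq E_8$. Let $C$ be any anti-canonical curve on $X$ that avoids the singular points. By Lemma \ref{period}(1), the restriction map is injective on a subgroup as in Lemma \ref{torsion}(2).

If $p\neq2$, each excluded lattice has seven independent vertices. It would give $(\bbZ/2)^3\subseteq\Pic^0(C)$, which is impossible.

If $p=2$, each excluded lattice has six independent vertices. It would give $(\bbZ/2)^2\subseteq\Pic^0(C)$, so $C$ would be cuspidal. This applies to all but finitely many anti-canonical curves, so the invariants $c_4$ and $\Delta$ of \eqref{W} vanish. Now $c_4=a_1^4$, and $\Delta=a_3^4$ when $a_1=0$. Thus $X$ is inseparable. By Proposition \ref{insep}, the lattice $\Gamma'$ has rank $8$ and no component $A_3$, a contradiction.

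\emph{Sufficiency.} Let $\Lambda\subseteq E_8$ be a root lattice that is not excluded. For $p=2$, the lattices $7A_1$ and $D_4+3A_1$ occur by Proposition \ref{insep}. In all other cases, we find a cubic $C$ and a homomorphism $E_8/\Lambda\to\Pic^0(C)$ that kills no root outside $\Lambda$. This suffices by Lemma \ref{period}.

Suppose that $p=3$ and $\Lambda=4A_2$, or that $p=2$ and $\Lambda$ is $8A_1$, $D_4+4A_1$, $D_6+2A_1$ or $2D_4$. Then $E_8/\Lambda\subseteq\Lambda^\vee/\Lambda$ is finite and killed by $p$. So it embeds into $(k,+)$, and we take $C$ cuspidal.

Otherwise, take an elliptic curve $C$, ordinary if $p>0$, and write $E_8/\Lambda=T\oplus\bbZ^r$. By Lemma \ref{torsion}, the group $T$ is generated by two elements, and its $p$-part is cyclic if $p>0$. Hence $T\oplus\bbZ/N$ embeds into $\Pic^0(C)$ for every large prime $N$. Only finitely many non-zero vectors of $\bbZ^r$ are projections of roots. For large $N$, some homomorphism $\bbZ^r\to\bbZ/N$ kills none of them. The composition $E_8/\Lambda\to T\oplus\bbZ/N\to\Pic^0(C)$ is as required.
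\end{proof}

\section{Equations for non-taut RDP del Pezzo surfaces of degree $1$}\label{S4}

Let $X$ be given by \eqref{W}, and let $P\in X$ be a non-taut RDP. We choose coordinates with $P=[0:1:0:0]$. We study $P$ in the chart $s=1$, where $f$ denotes the equation. A Weierstra{\ss} cubic has at most one singular point, so all other singular points of $X$ lie in the chart $t=1$.

In each characteristic we bring $X$ into one of the tabulated forms, and we determine all singular points of every tabulated equation. They turn out to be RDPs, so both directions of Theorem \ref{main}(4) follow.

\subsection{The equation near a non-taut point}

By Table \ref{TArtin}, the quadratic part of $f$ is the square of a linear form. This form involves $y$, so a substitution $y\mapsto y+\lambda sx+\mu ts^2$ makes it equal to $y$. This means that
\begin{equation}\tag{D}\label{D}
t\mid a_1,\qquad t\mid a_2,\qquad t^2\mid a_3,\qquad t^2\mid a_4,\qquad t^3\mid a_6.
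\end{equation}
If $p\neq2$, then $P$ is of type $E$, and the cubic part of $f$ is a cube modulo $y$. A substitution $x\mapsto x+\lambda ts$ makes it a multiple of $x^3$. After completing the square, we then have
\begin{equation}\tag{E}\label{E}
a_1=a_3=0,\qquad t^2\mid a_2,\qquad t^3\mid a_4,\qquad t^4\mid a_6.
\end{equation}
We remain free to scale $t$, and to replace $s$ by any linear form independent of $t$.

We need the following part of Tate's algorithm (\cite{Tate}, see also \cite[IV.9, Steps 6--11]{Sil}). Assume \eqref{D}. If the cubic part of $x^3+a_2x^2+a_4x+a_6\in k[t,x]$ has three distinct linear factors, then $P$ is of type $D_4$. Moreover, with $\nu=\operatorname{ord}_t$, the conditions in each row below imply its first entry.
\begin{equation}\tag{T}\label{T}
\begin{array}{|c|cccc|c|}\hline
P&\nu(a_2)&\nu(a_3)&\nu(a_4)&\nu(a_6)&\text{further condition}\\ \hline
D_5&1&\geq2&\geq3&\geq4&\nu(a_3^2+4a_6)=4\\
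D_6&1&\geq3&\geq3&\geq5&\nu(a_4^2-4a_2a_6)=6\\
D_7&1&\geq3&\geq4&\geq6&\nu(a_3^2+4a_6)=6\\
D_8&1&\geq4&\geq4&\geq7&\nu(a_4^2-4a_2a_6)=8\\
E_6&\geq2&\geq2&\geq3&\geq4&\nu(a_3^2+4a_6)=4\\
E_7&\geq2&\geq3&3&\geq5&\\
E_8&\geq2&\geq3&\geq4&5&\\
\text{not an RDP}&\geq2&\geq3&\geq4&\geq6&\\ \hline
\end{array}
\end{equation}
Tate assumes $\Delta\neq0$, but this is no restriction here. We can achieve it by adding high powers of $t$ to the $a_i$, and an isolated hypersurface singularity is determined by the $2m$-jet of its equation \cite{GK}.

\subsection{Proof of Theorem \ref{main} in characteristic $5$}

Here $P$ is of type $E_8$. Completing the cube gives $a_2=0$ and preserves \eqref{E}. By \eqref{T}, we must have $t^4\mid a_4$ and $\nu(a_6)=5$. Taking $a_6/t^5$ as $s$, we get
\[y^2=x^3+at^4x+t^5s.\]
A scaling $(t,s)\mapsto(\lambda t,\lambda^{-5}s)$ makes $a\in\{0,1\}$. Up to scaling $y$, these are Artin's equations of $E_8^0$ and $E_8^1$, and the chart $t=1$ is smooth. This proves Table \ref{T5}. The only non-taut configurations of rank at most $8$ are $E_8^0$ and $E_8^1$, so part (1) follows as well.\qed

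\subsection{Proof of Theorem \ref{main} in characteristic $3$}

By \eqref{E}, we can scale $t$ so that $a_2\in\{t^2,0\}$. Modulo $(t^3,x^3,y^3)$ we have $f\equiv y^2-a_2x^2$ and $f^2\equiv a_2x^2y^2$. By Observation \ref{obs}(2), the coindex of $P$ is maximal if and only if $a_2=t^2$.

\subsubsection*{The case $a_2=t^2$}
The substitution $x\mapsto x+a_4/t^2$ gives
\[y^2=x^3+t^2x^2+t^3q\]
with a cubic form $q(t,s)$. For $t=1$, the singular points are given by $x=y=0$ and a multiple root of $q(1,s)$. Since $y^2-x^2(1+x)$ is formally a product of two coordinates, an $e$-fold root gives $A_{e-1}$.

By the last row of \eqref{T}, the polynomial $q(1,s)$ is not constant. We choose $s$ so that it is monic and vanishes at $0$, which leaves three possibilities.
\begin{itemize}
\item $q=s^3+ats^2+bt^2s$. At $P$, the substitution $x\mapsto x-t$ gives $a_4=t^3$ and $a_6=(a+1)t^4+bt^5$. So $P$ is $E_6^1$ if $a\neq-1$, and $E_7^1$ if $a=-1$.
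\item $q=ts^2+bt^2s$. Then $P$ is $E_6^1$.
\item $q=t^2s$. Then $P$ is $E_8^2$.
\end{itemize}
This is the upper part of Table \ref{T3}.

\subsubsection*{The case $a_2=0$}
Choose $t,s$ so that $a_4\in\{t^3s,t^4,0\}$. A substitution $x\mapsto x+\lambda t^2$ adds $\lambda^3t^6+\lambda t^2a_4$ to $a_6$, so we can always remove the monomial $t^6$.
\begin{itemize}
\item Let $a_4=t^3s$ and $a_6=at^4s^2+bt^5s$. A scaling $(t,s)\mapsto(\lambda t,\lambda^{-3}s)$ gives $a=1$, or $a=0$ and $b\in\{0,1\}$. By \eqref{T}, the point $P$ is $E_6^0$ or $E_7^0$, respectively. For $t=1$, only $s=x=y=0$ can be singular. It is singular exactly if $b=0$, and then it is $A_1$, as the quadratic part $y^2-sx-as^2$ is non-degenerate.
\item Let $a_4\in\{t^4,0\}$. By \eqref{T}, we have $t^6\nmid a_6$. Changing $s$ and removing $t^6$ gives $a_6=t^4s^2$ or $a_6=t^5s$. In the first case $P$ is $E_6^0$, and in the second it is of type $E_8$. The equation $y^2=x^3+t^5$ is that of $E_8^0$. The equation $y^2=x^3+t^4x+t^5$ has Tjurina ideal $(y,t^4,t^3x,x^3)$, of colength $10$, so it gives $E_8^1$. The chart $t=1$ is smooth, except for the point $A_2$ of $y^2=x^3+s^2$.
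\end{itemize}

This proves Table \ref{T3}. A root sublattice of $E_8$ with a component of type $E$ is one of $E_6$, $E_6+A_1$, $E_6+A_2$, $E_7$, $E_7+A_1$, $E_8$, because the determinant $12$ of $E_6+2A_1$ is not a square. Each of them appears in the table with every coindex, which completes part (1).\qed

\subsection{Proof of Theorem \ref{main} in characteristic $2$}

By \eqref{D}, we have $f\equiv a_1xy$ modulo $(t^2,x^2,y^2)$. So Observation \ref{obs}(2) gives:
\begin{equation}\label{max}
\text{the coindex of $P$ is maximal if and only if $a_1\neq0$.}
\end{equation}
Note also that $x^3+\alpha tx^2+\gamma t^3$ has three distinct linear factors if and only if $\gamma\neq0$.

\subsubsection*{The case $a_1\neq0$}
Scale $t$ so that $a_1=t$. The substitution $x\mapsto x+a_3/t$ removes $a_3$ and preserves \eqref{D}. Then $y\mapsto y+a_4/t$ removes $a_4$ and leaves $a_6=t^2q$ with a quartic form $q$. If $q(1,s)$ is not constant, choose $s$ so that it is monic and vanishes at $0$. Finally, $y\mapsto y+\lambda tx$ adds $(\lambda^2+\lambda)t^2$ to $a_2$. We arrive at
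\begin{equation}\label{first}
y^2+txy=x^3+atsx^2+t^2q.
\end{equation}

For $t=1$, the singular points are given by $x=y=0$ and a multiple root of $q(1,s)$. In particular, $q\neq0$. By Hensel's lemma, $y^2+xy+(x+as)x^2$ is formally a product of two coordinates, so an $e$-fold root gives $A_{e-1}$. The type of $P$ follows from \eqref{T} and \eqref{max}.
\begin{itemize}
\item $q=s^4+bts^3+ct^2s^2+dt^3s$. The substitutions $y\mapsto y+t$ and $x\mapsto x+t$ give
\[y^2+txy+t^2y=x^3+(a+1)tx^2+(a+b)t^3+ct^4+dt^5.\]
So $P$ is $D_4^1$ if $a\neq b$, it is $D_5^1$ if $a=b\neq1$, and it is $E_6^1$ if $a=b=1$.
\item $q=ts^3+ct^2s^2+dt^3s$. Then $P$ is $D_4^1$.
\item $q=t^2s^2+dt^3s$. After $y\mapsto y+t^2$, we have $a_4=t^3$ and $a_6=dt^5$. So $P$ is $D_6^2$ if $a\neq0$, and $E_7^3$ if $a=0$.
\item $q=t^3s$. If $a=0$, then $P$ is $E_8^4$. Otherwise, $x\mapsto x+\lambda t^2$ with $a\lambda^2=1$ gives $(a_3,a_4,a_6)=(\lambda t^3,\lambda^2t^4,\lambda^3t^6)$, so $P$ is $D_7^2$.
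\item $q=dt^4$ with $d\neq0$. The last row of \eqref{T} excludes $a=0$, and we scale $s$ so that $a=1$. After $y\mapsto y+\sqrt d\,t^3$, we have $a_4=\sqrt d\,t^4$ and $a_6=0$. So $P$ is $D_8^3$.
\end{itemize}
In the first item, $b$ is the sum of the roots of $q(1,s)$. The multiplicities $(2,2)$ and $(4)$ force $b=0$. For the other three partitions of $4$, the sum takes every non-zero value. So all five partitions occur with $D_4^1$ and with $D_5^1$, and exactly the latter three occur with $E_6^1$. This proves Table \ref{T2a}.

\subsubsection*{The case $a_1=0$}
Choose $t,s$ so that $a_3\in\{t^2s,t^3,0\}$. If $a_3=0$ and $X$ has a second singular point, choose $s$ to vanish there. For forms $r,u,v$ of degrees $2,1,3$, the substitution $x\mapsto x+r$, $y\mapsto y+ux+v$ fixes $a_3$ and replaces $a_2,a_4,a_6$ by
\[a_2+r+u^2,\qquad a_4+r^2+a_3u,\qquad a_6+a_4r+a_2r^2+r^3+v^2+a_3v.\]
First take $(r,u,v)=(\lambda t^2,\mu t,\kappa t^3)$ so as to remove the pure powers of $t$ from $a_2,a_4,a_6$. This is possible: the first condition expresses $\lambda$ in terms of $\mu$, the second is then a monic quartic in $\mu$, and the third is a monic quadratic in $\kappa$. Next remove $t^2s^2$ from $a_4$ with $r\in k\cdot ts$. Then remove $t^4s^2$ from $a_6$ with $v\in k\cdot t^2s$. All three steps preserve \eqref{D}, and none undoes an earlier one. We arrive at
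\begin{equation}\label{second}
y^2+a_3y=x^3+atsx^2+bt^3sx+ct^3s^3+dt^5s.
\end{equation}
If $c\neq0$, then $P$ is $D_4^0$ by \eqref{max}. We now go through the three values of $a_3$.

\smallskip
\emph{(i) $a_3=t^2s$.} Let $c=0$. By \eqref{T} and \eqref{max}, the point $P$ is $D_5^0$ if $a\neq0$, and $E_6^0$ if $a=0$. A scaling $(t,s)\mapsto(\lambda t,\lambda^{-2}s)$ makes $c=1$ for $D_4^0$, and $a=1$ for $D_5^0$.

For $t=1$, only $s=x=y=0$ can be singular, and it is singular exactly if $d=0$. The quadratic part is then $y^2+sy+bsx$. So the point is $A_1$ if $b\neq0$. If $b=0$, the term $x^3$ shows that it is $A_2$.

\smallskip
\emph{(ii) $a_3=t^3$.} The chart $t=1$ is smooth. If $c\neq0$, scale $s$ so that $c=1$.

If $c=0$ and $(a,b)\neq(0,0)$, we can achieve $d=0$. To see this, apply $s\mapsto s+\sigma t$ and then $(r,u,v)=(\lambda t^2,\mu t,\kappa t^3)$, where $\kappa$ removes $t^6$. We need
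\[a\lambda^2+b\lambda=d,\qquad a\sigma=\lambda+\mu^2,\qquad b\sigma=\lambda^2+\mu.\]
Solve the first equation for $\lambda$, and then $b(\lambda+\mu^2)=a(\lambda^2+\mu)$ for $\mu$. The last two equations now have a common solution $\sigma$.

The last row of \eqref{T} excludes $a=b=c=d=0$. So for $c=0$, scaling $s$ leaves
\[(a,b,d)=(a,1,0)\text{ with }a\neq0,\qquad(0,1,0),\qquad(1,0,0),\qquad(0,0,1).\]
By \eqref{T}, these give the types $D_6$, $E_7$, $D_7$, $E_8$. In all four cases the Tjurina ideal is $(t^3,x^2,y^2,t^2(y+bx))$. The first three generators have colength $12$. Modulo them, the multiples of the fourth are spanned by $t^2(y+bx)$ and $t^2xy$. So $m=10$, and $P$ is $D_6^1$, $E_7^2$, $D_7^1$, $E_8^3$, respectively.

\smallskip
\emph{(iii) $a_3=0$.} The surface is inseparable, so all coindices are $0$ by Proposition \ref{insep}. Formula \eqref{delta} becomes
\[\delta=t^4(c^2s^4+a^2b^2t^2s^2+b^3t^3s+d^2t^4),\]
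and $\delta\neq0$ because the singularities are isolated. We may still scale $t$ and $s$ independently.

If $P$ is the only singular point, then $b=c=0$, and we scale to $d=1$ and $a\in\{0,1\}$. For $a=0$ we get $E_8^0$. For $a=1$, the substitution $x\mapsto x+t^2$, $y\mapsto y+t^3$ gives $a_4=t^4$ and $a_6=0$, so we get $D_8^0$.

Otherwise, $d=0$ by the choice of $s$. If $b=0$, scale to $c=1$. The equation is then symmetric in $t$ and $s$, and $\delta=t^4s^4$, so we get $2D_4^0$. If $b\neq0$, scale to $(a,b,c)=(a,1,1)$, $(1,1,0)$ or $(0,1,0)$. Then $P$ is $D_4^0$, $D_6^0$ or $E_7^0$. The polynomial $\delta(1,s)=c^2s^4+a^2s^2+s$ is separable, so there are respectively $4$, $2$ or $1$ further singular points, all of type $A_1$.

\smallskip
This proves Table \ref{T2b}, and with it part (4). Part (3) now follows from Propositions \ref{insep} and \ref{reduce}. The three additional configurations are absent from the tables, so they do not occur in degree $1$. They have rank $7$, so they do not occur in degree greater than $2$.\qed

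\begin{Remark}\label{compare}
Up to the names of the parameters, the equations in Tables \ref{T2a}, \ref{T3} and \ref{T5} are those of \cite{St}. The remaining equations of \cite{St} are obtained from Table \ref{T2b} as follows.
\begin{itemize}
\item For $a_3=t^2s$, apply $y\mapsto y+dt^3$ if $c=1$, and $y\mapsto y+btx$ if $c=0$.
\item For $a_3=t^3$ and $c=0$, no change is needed; the parameter $a_{2,2}$ that \cite{St} allows for $D_6^1$ can be taken to be $0$. For $c=1$, apply $x\mapsto x+ats$, then $s\mapsto s+\sigma t$ with $(\sigma^2+d)^2=\sigma+ab$, and then $y\mapsto y+(\sigma^2+d)t^2s+\kappa t^3$. For suitable $\kappa$, this gives $a_2=0$ and $a_6=t^3s^3$.
\item For $a_3=0$, apply $x\mapsto x+ats$ and absorb squares into $y^2$. For $D_4^0+4A_1$, apply $x\mapsto x+s^2$ as well, which gives $y^2=x^3+s(s^3+a^2t^2s+t^3)x$. This quartic has distinct roots, so a linear change of $t,s$ turns it into $ts(t^2+\beta ts+s^2)$ with $\beta\neq0$.
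\end{itemize}
The conditions $a\neq1$ for $D_5^1$ in Table \ref{T2a} and $a\neq-1$ for $E_6^1$ in Table \ref{T3} are not printed in the tables of \cite{St}. They are needed, since the excluded values give $E_6^1$ and $E_7^1$, respectively.
\end{Remark}

\clearpage
\appendix
\section*{Appendix}

In the last column of each table, a dash means that $P$ is the only singular point. Where that column gives conditions, $P$ is the only singular point if none of them holds.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|}\hline
P&q&\text{condition}&\text{other singular points}\\ \hline\hline
D_4^1&s^4+bts^3+ct^2s^2+dt^3s&a\neq b&\text{none},\ A_1,\ 2A_1,\ A_2\text{ or }A_3\\
D_5^1&s^4+bts^3+ct^2s^2+dt^3s&a=b\neq1&\text{none},\ A_1,\ 2A_1,\ A_2\text{ or }A_3\\
E_6^1&s^4+bts^3+ct^2s^2+dt^3s&a=b=1&\text{none},\ A_1\text{ or }A_2\\ \hline
D_4^1&ts^3+ct^2s^2+dt^3s&&\text{none},\ A_1\text{ or }A_2\\ \hline
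D_6^2&t^2s^2+dt^3s&a\neq0&A_1\text{ if }d=0\\
E_7^3&t^2s^2+dt^3s&a=0&A_1\text{ if }d=0\\ \hline
D_7^2&t^3s&a\neq0&-\\
E_8^4&t^3s&a=0&-\\ \hline
D_8^3&dt^4&a=1,\ d\neq0&-\\ \hline
\end{array}
\]
\caption{Characteristic $2$: the surfaces $y^2+txy=x^3+atsx^2+t^2q$. Each root of $q(1,s)$ of multiplicity $e\geq2$ contributes one $A_{e-1}$. All listed alternatives occur.}\label{T2a}
\end{table}

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|}\hline
P&a_3&(a,b,c,d)&\text{other singular points}\\ \hline\hline
D_4^0&t^2s&(a,b,1,d)&A_1\text{ if }d=0\neq b;\quad A_2\text{ if }b=d=0\\
D_5^0&t^2s&(1,b,0,d)&A_1\text{ if }d=0\neq b;\quad A_2\text{ if }b=d=0\\
E_6^0&t^2s&(0,b,0,d)&A_1\text{ if }d=0\neq b;\quad A_2\text{ if }b=d=0\\ \hline
D_4^0&t^3&(a,b,1,d)&-\\
D_6^1&t^3&(a,1,0,0),\ a\neq0&-\\
E_7^2&t^3&(0,1,0,0)&-\\
D_7^1&t^3&(1,0,0,0)&-\\
E_8^3&t^3&(0,0,0,1)&-\\ \hline
D_4^0&0&(a,1,1,0)&4A_1\\
D_4^0&0&(a,0,1,0)&D_4^0\\
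D_6^0&0&(1,1,0,0)&2A_1\\
E_7^0&0&(0,1,0,0)&A_1\\
D_8^0&0&(1,0,0,1)&-\\
E_8^0&0&(0,0,0,1)&-\\ \hline
\end{array}
\]
\caption{Characteristic $2$: the surfaces $y^2+a_3y=x^3+atsx^2+bt^3sx+ct^3s^3+dt^5s$.}\label{T2b}
\end{table}

\begin{table}[ht]
\[
\begin{array}{|c|l|c|}\hline
P&\text{Equation}&\text{other singular points}\\ \hline\hline
E_6^1&y^2=x^3+t^2x^2+t^3s^3+at^4s^2+bt^5s,\quad a\neq-1&A_1\text{ if }a\neq0,\ b\in\{0,a^2\}\\
&&A_2\text{ if }a=b=0\\
E_7^1&y^2=x^3+t^2x^2+t^3s^3-t^4s^2+bt^5s&A_1\text{ if }b\in\{0,1\}\\
E_6^1&y^2=x^3+t^2x^2+t^4s^2+bt^5s&A_1\text{ if }b=0\\
E_8^2&y^2=x^3+t^2x^2+t^5s&-\\ \hline
E_6^0&y^2=x^3+t^3sx+t^4s^2+bt^5s&A_1\text{ if }b=0\\
E_7^0&y^2=x^3+t^3sx+bt^5s,\quad b\in\{0,1\}&A_1\text{ if }b=0\\
E_6^0&y^2=x^3+t^4x+t^4s^2&-\\
E_8^1&y^2=x^3+t^4x+t^5s&-\\
E_6^0&y^2=x^3+t^4s^2&A_2\\
E_8^0&y^2=x^3+t^5s&-\\ \hline
\end{array}
\]
\caption{Characteristic $3$.}\label{T3}
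\end{table}

\begin{table}[ht]
\[
\begin{array}{|c|l|c|}\hline
P&\text{Equation}&\text{other singular points}\\ \hline\hline
E_8^0&y^2=x^3+t^5s&-\\
E_8^1&y^2=x^3+t^4x+t^5s&-\\ \hline
\end{array}
\]
\caption{Characteristic $5$.}\label{T5}
\end{table}

\clearpage
\end{document}
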